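\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mm}{\mathbf{m}}

\title[The Slowest Patterns]{Online Permutation Embedding:\\ The Slowest Patterns and Their Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the permutations of $[k]$ that take longest to embed online into an iid uniform stream. Altschuler, Dubroff, and Tikhomirov proved that the largest optimal expected embedding time is $(c_++o(1))k^2$, bounded $c_+$ numerically, and asked for a description of the maximizers. Our first result is that, for every $k$, the binary search tree of a maximizer is obtained by applying Huffman's algorithm to a collection of short paths, all but a bounded number of which have exactly $13$ vertices. For $k=14\cdot2^j-1$ the extremal tree is unique and explicit. Our second result evaluates $c_+=0.505481\ldots$ exactly, as an infinite product. We also show that the coefficient of the linear term oscillates with the arithmetic of $k+1$.
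\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Pi_k$ for the permutations of $[k]$, fix $\pi\in\Pi_k$, and suppose that independent uniform $[0,1]$ variables $X_1,X_2,\ldots$ are shown one at a time. To embed $\pi$ online is to choose stopping times $\tau_1<\dots<\tau_k$ for which $X_{\tau_1},\ldots,X_{\tau_k}$ almost surely have the relative order of $\pi$. Let $\beta(\pi)$ be the infimum of $\mathbb E\tau_k$ over all such choices, and set
\[
 \beta_k^+:=\max_{\pi\in\Pi_k}\beta(\pi).
\]
The case $\pi=\Id_k$ is dual to the selection problem of Samuels and Steele \cite{SS}. It was solved to first order by Arlotto, Mossel, and Steele \cite{AMS}, who found $\beta(\Id_k)\sim k^2/2$.

General patterns were introduced by Altschuler, Dubroff, and Tikhomirov \cite{ADT}. Their scaling theorem states that the minimum, mean, and maximum of $\beta$ on $\Pi_k$ are asymptotic to $c_-k^2$, $c_{\mathrm{typ}}k^2$, and $c_+k^2$, where $c_-<c_{\mathrm{typ}}<1/2<c_+$. By running a dynamic program up to $k=5000$ in interval arithmetic, they obtained
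\begin{equation}\label{eq:old}
 0.50547\le c_+\le0.50568.
\end{equation}
They proposed an explicit candidate for the minimizer, whose embedding time was later expanded in \cite[Appendix J.6]{GMLD}. For the maximizers they had no candidate, and asked whether a simple description exists for large $k$. We give such a description and use it to replace \eqref{eq:old} by an exact formula.

\subsection{Extremal Patterns}
Let $\tree_\pi$ be the binary search tree built by inserting $\pi(1),\ldots,\pi(k)$ in this order. By \cite{ADT}, $\beta(\pi)$ depends only on the shape of $\tree_\pi$, and it is unchanged when the two subtrees of a vertex are swapped. We identify trees that differ by such swaps.

The \emph{weight} of a tree is its number of vertices plus one. To \emph{join} two trees is to make them the subtrees of a new root, so weights add under joining. Let $P_m$ be the path of weight $m$, that is, the tree of $\Id_{m-1}$.

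\begin{definition}[Huffman tree of paths]
Let $\mm$ be a non-empty finite multiset of integers in $[10,19]$. Start from the paths $P_m$, $m\in\mm$, and repeatedly join the two lightest trees. The final tree is denoted by $H(\mm)$.
\end{definition}

This is Huffman's algorithm \cite{Huffman}. Ties do not affect the outcome: every joined tree is heavier than every path, and two joined trees of equal weight come from four trees of equal weight, so by induction trees of equal weight are identical.

\begin{theorem}[Structure of the maximizers]\label{thm:structure}
Let $\pi\in\Pi_k$ satisfy $\beta(\pi)=\beta_k^+$. If $k\le18$, then $\tree_\pi$ is a path. If $k\ge19$, then
\[
 \tree_\pi=H(\mm)
\]
for a multiset $\mm$ of integers in $[10,19]$ with sum $k+1$. Moreover:
\begin{enumerate}
\item At most $15000$ entries of $\mm$ differ from $14$, and at most $150$ lie outside $\{13,14\}$.
\item If $k+1=14\cdot2^j$, or if $k+1$ is divisible by $14\cdot2^{42}$, then every entry equals $14$. In these cases the extremal tree is unique.
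\end{enumerate}
\end{theorem}

Thus the identity is a maximizer exactly when $k\le18$. For any $k$, the maximizers are found by comparing a list of explicit trees whose length is bounded independently of $k$. For $k=14\cdot2^j-1$, the extremal tree is a perfect binary tree with a path of $13$ vertices in place of each of its $2^j$ leaves. It is the tree of the permutation $\pi_j$ defined by the concatenations
\[
 \pi_0=\Id_{13},\qquad \pi_{j+1}=(14\cdot2^j,\ \pi_j,\ 14\cdot2^j+\pi_j).
\]

Huffman trees are known to be optimal for many objectives other than code length; see Glassey and Karp \cite{GK}, Parker \cite{Parker}, and Knuth \cite{Knuth}. Here the objective is not a sum of functions of subtree weights, and the operation $\circ$ that combines two subtrees fails Knuth's axiom $(a\circ b)\circ(c\circ d)=(a\circ c)\circ(b\circ d)$. The paths to be merged are also part of the optimization.

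\subsection{Scaling Laws}
The permutations $\pi_j$ determine the extremal constant.

\begin{theorem}[The extremal constant]\label{thm:constant}
Put $b_0=\beta(\Id_{13})=95.1094\ldots$, and define $\theta_j>0$ and $b_{j+1}$ by
\[
 \sinh\theta_j-\theta_j=\frac1{2b_j},\qquad b_{j+1}=4b_j\cosh^2(\theta_j/2).
\]
Then $\beta^+_{14\cdot2^j-1}=\beta(\pi_j)=b_j$ for every $j\ge0$, and
\[
 c_+=\frac{\beta(\Id_{13})}{196}\prod_{j=0}^\infty\cosh^2(\theta_j/2).
\]
Numerically, $|c_+-0.5054814|<10^{-7}$.
\end{theorem}

It is shown in \cite{ADT} that $c_+k^2\le\beta_k^+\le c_+(k+1)^2$. Our last result locates $\beta_k^+$ inside this window.

\begin{theorem}[The linear term]\label{thm:linear}
There is a bounded function $\omega:\mathbb Z_{\ge0}\to[0,\infty)$ such that
\[
 \beta_k^+=c_+(k+1)^2-k\,\omega(k+1)+O(k^{2/3}).
\]
It satisfies $|\omega(n)-\omega(n')|=O(2^{-j/3})$ whenever $14\cdot2^j$ divides $n-n'$. Also $\omega(0)=0$, while $\omega(n)\ge2\cdot10^{-6}$ if $14\nmid n$. In particular, $(\beta_k^+-c_+k^2)/k$ does not converge.
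\end{theorem}

\subsection{Open problems}
For general $k$, Theorem~\ref{thm:structure} leaves the entries different from $14$ to a bounded search, and we have no closed formula for them. The bound $15000$ is large because of a near tie: using $P_{13}$ in place of $P_{14}$ lowers the limit in Theorem~\ref{thm:constant} by only about $2\cdot10^{-7}$.

\begin{question}
Is there a $J$ such that, for all large $k$, the entries of $\mm$ different from $14$ are determined by $k$ modulo $14\cdot2^J$?
\end{question}

\subsection{Organization}
Section~\ref{sec:overview} states what we use from \cite{ADT} and outlines the argument. Section~\ref{sec:kernel} establishes convexity properties of the Bellman kernel. Section~\ref{sec:potential} constructs a potential and lists the numerical values that we need. Section~\ref{sec:exchange} proves that maximizers are Huffman trees, and Section~\ref{sec:scaling} completes the proofs of the three theorems.

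\section{Technical Overview}\label{sec:overview}

\subsection{Notation and conventions}
\begin{itemize}
\item \textbf{Value.} The \emph{value} of a tree $T$ is $r(T):=\sqrt{2\beta(T)}$. The empty tree has weight $1$ and value $0$. We write $r_m:=r(P_m)$, and $R_n:=(2\beta_{n-1}^+)^{1/2}$ for the largest value at weight $n$. A tree attaining it is a \emph{maximizer}. Subtrees always include all descendants of their root.
\item \textbf{Kernel.} For $x,y\ge0$, let $x\circ y$ be the unique $z>0$ with
\begin{equation}\label{eq:def}
 \int_0^1\Big(z^2-\frac{x^2}{u}-\frac{y^2}{1-u}\Big)_+du=2,
\end{equation}
and let $\Delta(x):=x\circ x$. Iterates of $\Delta$ are written $\Delta^j$.
\item \textbf{Bellman equation.} The only result that we import is the recursion of \cite[Section 3]{ADT}, together with the characterization of its minimum given there. In our normalization it says that
\begin{equation}\label{eq:bellman}
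 \text{the join of $S$ and $S'$ has value } r(S)\circ r(S').
\end{equation}
\end{itemize}

\subsection{A potential}
The function $U(x)=\lim_j2^{-j}\Delta^j(x)$ measures what a tree of value $x$ contributes when many copies of it are joined in a perfectly balanced way. Joining two equal trees adds their potentials exactly. We show that joining two unequal trees of comparable size loses potential, unless they are very small. The best building block is therefore the path that maximizes $U(r_m)/m$, which is $P_{14}$.

\subsection{Exchange arguments}
A rotation inequality shows that in a maximizer no subtree is heavier than the sibling of its parent. This keeps siblings comparable and confines vertices with one child to short paths at the bottom. We then prove the sibling property, Gallager's characterization of Huffman trees \cite{Gallager}. If it fails, we regroup four subtrees and put the two new groups back in either order. One of the two resulting trees has larger value. A similar comparison with two competitors is used for additive tree functionals in \cite{CFS}. To make it work for the nonlinear recursion \eqref{eq:bellman}, we find a change of scale in which $\circ$ is both supermodular and quasiconvex.

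\section{Convexity of the kernel}\label{sec:kernel}

\subsection{A variational formula}
Square roots and hyperbolic coordinates are already used in \cite{ADT}. The following form is convenient for differentiation.

\begin{lemma}\label{lem:var}
Let $x,y\ge0$, $z=x\circ y$, and $h(s)=\sqrt{x^2+s^2}+\sqrt{y^2+s^2}$. Then $z=h(p)$ for a unique $p>0$, and
\begin{equation}\label{eq:var}
 \int_0^psh'(s)\,ds=\frac12,\qquad z=\min_{q>0}\frac1q\Big(\frac12+\int_0^qh(s)\,ds\Big),
\end{equation}
with the minimum attained at $q=p$. Consequently,
\begin{align}
 x+y<x\circ y&\le x+y+\Big(\frac9{32}\Big(\frac1x+\frac1y\Big)\Big)^{1/3}&&(x,y>0),\label{eq:toll}\\
 1+\frac1{6y+3}\le(0\circ y)-y&\le1+\frac1{6y}&&(y\ge3/2).\label{eq:unary}
\end{align}
\end{lemma}

\begin{proof}
Let $I(\zeta)$ be the integral in \eqref{eq:def} with $\zeta$ in place of $z$. It vanishes for $\zeta\le x+y$. For $\zeta=h(s)$, the integrand is positive precisely between the points $(\sqrt{x^2+s^2}\pm s)/\zeta$, so $I'(\zeta)=4s$. This gives the first identity in \eqref{eq:var}. Integration by parts turns it into $\int_0^\infty(z-h(s))_+\,ds=1/2$, which gives the second.

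The upper bounds in \eqref{eq:toll} and \eqref{eq:unary} follow from $\sqrt{y^2+s^2}\le y+s^2/(2y)$, with $q$ optimized in the first case and $q=1$ in the second. If $x=0$, then $p\le1$, and $\sqrt{y^2+s^2}-y\ge s^2/(2y+1/3)$ for $s\le1$ and $y\ge3/2$. Hence
\[
 z-y\ge\frac1{2p}+\frac p2+\frac{p^2}{6y+1}\ge1+\frac{(1-p)^2}2+\frac{p^2}{6y+1}\ge1+\frac1{6y+3}.\qedhere
\]
\end{proof}

By \eqref{eq:var}, the operation $\circ$ is strictly increasing in each variable and smooth for $x,y>0$. So \emph{every subtree of a maximizer is a maximizer}. Also $R_n$ is strictly increasing, so values and weights order the subtrees of a maximizer in the same way. From \eqref{eq:toll} we record
\begin{equation}\label{eq:204}
 x\circ y\le1.04x+y\qquad(9.7\le x\le y).
\end{equation}

\subsection{Derivative estimates}
For $x,y>0$, with $z$ and $p$ as above, set
\[
 E=\sqrt{x^2+p^2},\quad F=\sqrt{y^2+p^2},\quad v=\frac pE,\quad w=\frac pF,\quad t=\frac Fz,\quad\gamma=\Big(\frac32\Big)^{2/3}.
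\]
The first identity in \eqref{eq:var} gives
\begin{equation}\label{eq:p}
 \gamma\,(1/x+1/y)^{-2/3}\le p^2\le\gamma\,(1/E+1/F)^{-2/3}.
\end{equation}
Since $1/E+1/F=1/(tE)$, $x=E\sqrt{1-v^2}$, and $y=F\sqrt{1-w^2}$, it follows that
\begin{equation}\label{eq:v}
 v^2=\vartheta\gamma\,t^{2/3}x^{-4/3},\qquad\text{where}\quad(1-v^2)^{2/3}\big(1-\max(v,w)^2\big)^{1/3}\le\vartheta\le1.
\end{equation}
Symmetrically, $w^2\le\gamma(1-t)^{2/3}y^{-4/3}$.

\begin{lemma}\label{lem:der}
Put $K=K(x,y):=-z_{xy}/(z_xz_y)$ and $\Lambda:=((1-v^2)(1-w^2))^{-1/2}$. Then
\begin{gather}
 \max\Big\{\sqrt{1-v^2},\,1-\frac{p^2}{6x^2}\Big\}\le z_x\le e^{-v^2/6},\label{eq:d1}\\
 \frac{vw}{9z}\le K\le\frac{\gamma\Lambda}{9z^2}\Big(\frac1E+\frac1F\Big)^{1/3},\label{eq:d2}\\
 \frac{xz_{xx}}{z_x}\ge\frac{v^2}9(3-t),\qquad\text{and, when $y=x$,}\quad\frac{x\Delta''(x)}{\Delta'(x)}\ge\frac{2v^2}9.\label{eq:d3}
\end{gather}
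\end{lemma}

\begin{proof}
Write $p=x\sinh\alpha=y\sinh\alpha'$, so that $v=\tanh\alpha$ and $w=\tanh\alpha'$. The derivative of $\log(\sinh\alpha/\alpha)$ is $L(\alpha)=\coth\alpha-1/\alpha$, and
\[
 \tfrac13\tanh\alpha\le L(\alpha)\le\tfrac13\alpha\le\tfrac13\sinh\alpha.
\]
The lower bound is equivalent to $\operatorname{artanh}v\ge v/(1-v^2/3)$, which holds term by term. Differentiating the minimum in \eqref{eq:var} gives
\[
 z_x=\frac1p\int_0^p\frac{x\,ds}{\sqrt{x^2+s^2}}=\frac\alpha{\sinh\alpha}.
\]
Bounding the integrand gives the lower bounds in \eqref{eq:d1}. Integrating $L\ge\frac13\tanh$ gives $z_x\le(1-v^2)^{1/6}$, and hence the upper bound.

Next, $z=E+F$ gives $z_x=x/E+(v+w)p_x$. As $z_x-x/E=z_xvL(\alpha)$ and $v+w=vwz/p$, we obtain
\[
 \frac{p_x}p=\frac{z_xL(\alpha)}{wz}\le\frac t{3x}.
\]
Using $\partial_x\alpha'=wp_x/p$ and $\partial_x\alpha=v(p_x/p-1/x)$, we find
\[
 K=\frac{L(\alpha)L(\alpha')}z,\qquad\frac{xz_{xx}}{z_x}=vL(\alpha)\Big(1-\frac{xp_x}p\Big).
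\]
The second formula also holds for $\Delta$, with $2p_x$ in place of $p_x$ and $t=1/2$. This proves \eqref{eq:d3}. Finally, $vw\le9zK\le\Lambda vw$ and $vw=p^2(1/E+1/F)/z$, so \eqref{eq:d2} follows from \eqref{eq:p}.
\end{proof}

\subsection{A change of scale}
For $C>0$, let $\psi_C$ be an antiderivative of $\exp(-\frac{C\gamma}{12}x^{-4/3})$, so that
\[
 \mu_C(x):=\frac{\psi_C''(x)}{\psi_C'(x)}=\frac{C\gamma}9x^{-7/3}.
\]
An increasing map $f$ is \emph{$\psi_C$-convex} if $\psi_C(f(x))$ is a convex function of $\psi_C(x)$. Compositions of such maps are $\psi_C$-convex. We use $\psi:=\psi_{1.75}$ and $\tilde\psi:=\psi_{1.9}$. Recall that a function is \emph{quasiconvex} if on each segment it is at most its larger endpoint value.

\begin{lemma}[Convexity of the kernel]\label{lem:convex}\leavevmode
\begin{enumerate}
\item[(i)] The mixed partial derivative of $\psi(x\circ y)$ is positive when $x,y\ge9.7$ and $\max(x/y,y/x)\le2.04$. That of $\tilde\psi(x\circ y)$ is positive when $x,y\ge6.6$ and $\max(x/y,y/x)\le3.1$.
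\item[(ii)] For $y\ge9.7$, the map $x\mapsto x\circ y$ is $\psi$-convex on $[19.8,\infty)$.
\item[(iii)] For $x,y\ge19.8$, the value $x\circ y$ is a quasiconvex function of $(\psi(x),\psi(y))$.
\item[(iv)] The map $\Delta$ is $\tilde\psi$-convex on $[13.2,\infty)$.
\end{enumerate}
\end{lemma}

The lemma is deduced from Lemma~\ref{lem:der} in Appendix~\ref{sec:deferred}.

\section{The potential}\label{sec:potential}

\subsection{Construction}
We start with an explicit approximation. Set
\[
 \kappa=(9/16)^{1/3},\qquad A=\frac{\kappa}{2-2^{-1/3}}=0.6843091\ldots,\qquad V(x)=x+Ax^{-1/3}.
\]
The function $V$ is increasing on $[1,\infty)$.

\begin{lemma}\label{lem:V}
For all $x,y>0$, we have $V(x\circ y)\le V(x)+V(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:toll}, it is enough to show
\[
 \big(\tfrac9{32}(1/x+1/y)\big)^{1/3}\le A\big(x^{-1/3}+y^{-1/3}-(x+y)^{-1/3}\big).
\]
By homogeneity, assume $x+y=1$, and put $s=x^{1/3}+y^{1/3}\le2^{2/3}$. Then $(xy)^{1/3}=(s^3-1)/(3s)$, and the inequality reads $(9/32)^{1/3}\le A(s-s^2/3+1/(3s))$. The right side is decreasing, because $2s+s^{-2}\ge3$. Equality holds at $s=2^{2/3}$ by the choice of $A$.
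\end{proof}

The potential is the classical Koenigs linearization of $\Delta$ at infinity. We define it together with the \emph{loss} of a join:
\[
 U(x):=\lim_{j\to\infty}2^{-j}\Delta^j(x),\qquad\ell(x,y):=U(x)+U(y)-U(x\circ y)\qquad(x,y>0).
\]

\begin{proposition}\label{prop:U}
The limit exists, $U$ is strictly increasing, and
\begin{equation}\label{eq:UV}
 U(\Delta(x))=2U(x),\qquad\max\{x,\,V(x)-0.065x^{-5/3}\}\le U(x)\le V(x).
\end{equation}
If $6.6\le x\le x'\le y'\le y\le3.1x$, then
\begin{equation}\label{eq:nested}
 0\le\ell(x',y')\le\ell(x,y),
\end{equation}
and the last inequality is strict unless $(x',y')=(x,y)$. For all $0<x\le y$,
\begin{equation}\label{eq:loss}
 \ell(x,y)\le A\,\chi(y/x)\,\Delta(x)^{-1/3}+0.065\,\Delta(x)^{-5/3},
\end{equation}
where $\chi(s)=\frac12(1+s^{-1/3})-(\frac{1+s}2)^{-1/3}$ is increasing on $[1,\infty)$.
\end{proposition}

\begin{proof}
On the diagonal, \eqref{eq:var} becomes
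\begin{equation}\label{eq:double}
 \Delta(x)=2x\cosh\alpha,\qquad\sinh2\alpha-2\alpha=x^{-2}.
\end{equation}
Write $\cosh\alpha=1+\xi$ and $\varepsilon=\kappa x^{-4/3}$. Then $\varepsilon^{3/2}=3\int_0^\xi\sqrt{s(2+s)}\,ds$, which lies between $(2\xi)^{3/2}$ and $(2\xi)^{3/2}(1+3\xi/20)$. So $2\xi\le\varepsilon\le2\xi(1+\xi/10)$, and $0\le\varepsilon-2\xi\le\varepsilon^2/20$. Therefore
\[
 2V(x)-V(\Delta(x))=x(\varepsilon-2\xi)+A(2x)^{-1/3}\big(1-(1+\xi)^{-1/3}\big)
\]
lies between $0$ and $(\kappa^2/20+2^{-1/3}A\kappa/6)x^{-5/3}\le0.109x^{-5/3}$. Since $\Delta^j(x)\ge2^jx$, the sequence $2^{-j}V(\Delta^j(x))$ decreases by at most $0.109x^{-5/3}/(2-2^{-5/3})\le0.065x^{-5/3}$ in total. This proves existence and \eqref{eq:UV}.

As $\tilde\psi(x)\sim x$, we also have $U(x)=\lim_j2^{-j}\tilde\psi(\Delta^j(x))$. By Lemma~\ref{lem:convex}(iv), $U$ is a non-decreasing convex function of $\tilde\psi$ on $[13.2,\infty)$. Being unbounded, it is eventually strictly increasing. The identity in \eqref{eq:UV} then makes it strictly increasing everywhere.

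Consider a non-degenerate rectangle $[x_1,x_2]\times[y_1,y_2]$ inside $[x,y]^2$, where $6.6\le x<y\le3.1x$. By Lemma~\ref{lem:convex}(i), the increment
\[
 f(x_1\circ y_1)+f(x_2\circ y_2)-f(x_1\circ y_2)-f(x_2\circ y_1)
\]
is positive for $f=\tilde\psi$. The first two arguments are the smallest and the largest of the four, so by convexity the increment is also positive for $f=U$. Increments add when a rectangle is subdivided, and the increment for $U$ over $[x,y]^2$ equals $2\ell(x,y)$. This proves \eqref{eq:nested} and its strict form.

Finally, $z_{xy}<0$ by \eqref{eq:d2}, so $x\circ y\ge\bar z:=(\Delta(x)+\Delta(y))/2$. By \eqref{eq:UV},
\[
 \ell(x,y)\le\tfrac12\big(V(\Delta(x))+V(\Delta(y))\big)-V(\bar z)+0.065\bar z^{-5/3}.
\]
This implies \eqref{eq:loss}, since $\Delta(y)/\Delta(x)\le y/x$ by \eqref{eq:double}.
\end{proof}

\subsection{Numerical values}
We have $r_2=\sqrt2$, and \eqref{eq:def} with $x=0$ gives
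\[
 r_{m+1}=r_m\sqrt s,\qquad\text{where } s>1\text{ and } s-\log s=1+2/r_m^2.
\]
Table~\ref{tab} lists $r_m$, $\nu_m:=V(r_m)-m$, and $u_m:=U(r_m)-m$. Each $u_m$ can be checked by applying \eqref{eq:UV} at $\Delta^3(r_m)$ and dividing by $8$. Thus all entries come from monotone scalar equations, and no search over trees is involved.

\begin{table}[ht]
\begin{tabular}{rrcc|rrcc}
$m$&$r_m$&$\nu_m$&$u_m$&$m$&$r_m$&$\nu_m$&$u_m$\\\hline
3&2.508463&.01210&&12&11.765507&.06638&.06533\\
4&3.566841&.01472&&13&12.779279&.07198&.07106\\
5&4.609468&.02065&&14&13.791987&.07734&.07653\\
6&5.643134&.02750&&15&14.803783&.08248&.08176\\
7&6.670992&.03451&.03185&16&15.814792&.08742&.08677\\
8&7.694768&.04139&.03928&17&16.825112&.09217&.09159\\
9&8.715516&.04804&.04632&18&17.834824&.09674&.09621\\
10&9.733926&.05442&.05299&19&18.843996&.10115&.10067\\
11&10.750475&.06053&.05932&20&19.852686&.10541&.10497
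\end{tabular}
\medskip
\caption{Values of short paths, to within one unit in the last place.}\label{tab}
\end{table}

Two entries are needed more accurately. With the same convention on errors,
\[
\begin{array}{lll}
 r_{13}=12.7792790,&\Delta^5(r_{13})=418.182457,&V(\Delta^5(r_{13}))=418.273966,\\
 r_{14}=13.7919866,&\Delta^5(r_{14})=450.359696,&V(\Delta^5(r_{14}))=450.448971.
\end{array}
\]
By \eqref{eq:UV}, $U(r_{13})\le13.0710615$ and $14.0765302\le U(r_{14})\le14.0765304$. Define
\[
 \lambda:=U(r_{14})/14\in[1.00546644,\,1.00546646],\qquad e_m:=\lambda m-U(r_m).
\]
Then
\begin{equation}\label{eq:e}
 e_{14}=0,\qquad e_{13}\ge2.2\cdot10^{-6},\qquad e_m\ge2.2\cdot10^{-4}\quad(10\le m\le19,\ m\ne13,14).
\end{equation}
Since $2u_{10}>u_{20}$, we have
\begin{equation}\label{eq:20}
 r_{10}\circ r_{10}>r_{20}>19.8.
\end{equation}
Finally, \eqref{eq:loss} and $\chi(1.11)<0.0007$ give
\begin{equation}\label{eq:consec}
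 \ell(r_m,r_{m+1})\le0.0007\qquad(10\le m\le13).
\end{equation}

\section{Maximizers: exchange arguments}\label{sec:exchange}

\subsection{Short paths}

\begin{lemma}\label{lem:short}
Let $i\in\{2,3,4\}$. The join of $P_i$ with a tree of value $y\ge4.82i$ is not a maximizer.
\end{lemma}

\begin{proof}
By \eqref{eq:toll} and the values of $r_2,r_3,r_4$,
\[
 r_i\circ y\le y+r_i+\Big(\frac9{32r_i}\Big)^{1/3}\Big(1+\frac{r_i}{3y}\Big)<y+i+\frac{0.138i}y.
\]
Instead, join the second tree with the empty tree $i$ times in succession. The result has the same weight, and by \eqref{eq:unary} its value is at least $y+i+i/(6(y+i))$. This is larger when $y\ge4.82i$.
\end{proof}

\begin{lemma}\label{lem:paths}
If $2\le i\le j\le19$ and $i\le9$, then the join of $P_i$ and $P_j$ is not a maximizer.
\end{lemma}

\begin{proof}
Write $n=i+j$.

\textbf{Case 1:} $i=2$. For $j\ge10$, use Lemma~\ref{lem:short}. For $j\le9$, the upper bound \eqref{eq:toll} on $r_2\circ r_j$ is less than $r_{j+2}$. The closest case is $j=2$, where the bound is below $3.5639$.

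\textbf{Case 2:} $3\le i\le6$. By Lemma~\ref{lem:V}, $U(r_i\circ r_j)\le V(r_i\circ r_j)\le n+\nu_i+\nu_j$. For $n\le20$, the table gives $\nu_i+\nu_j<\nu_n$, the closest case being $(i,j)=(6,14)$. So $P_n$ has larger value. For $n=21,\ldots,25$, the sum $\nu_i+\nu_j$ is at most
\[
 0.111,\quad0.115,\quad0.120,\quad0.125,\quad0.129,
\]
respectively. By \eqref{eq:consec}, the corresponding values of $U(r_{\lfloor n/2\rfloor}\circ r_{\lceil n/2\rceil})-n$ exceed
\[
 0.111,\quad0.117,\quad0.123,\quad0.129,\quad0.135.
\]

\textbf{Case 3:} $7\le i\le9$. Here $U(r_i\circ r_j)=n+u_i+u_j-\ell(r_i,r_j)$, and \eqref{eq:nested} applies because $r_{19}<3.1r_7$. The sequence $u_7,\ldots,u_{19}$ is strictly concave. So if $j\ge i+2$, the join of $P_{i+1}$ and $P_{j-1}$ has larger value. If $j\le i+1$, the table gives $u_i+u_j<u_n$, and $P_n$ has larger value.
\end{proof}

\subsection{Rotations}

\begin{lemma}[Rotation inequality]\label{lem:rotate}
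Let $9.7\le b\le c\le2.04b$. If $a=0$ or $4.6\le a<c$, then
\[
 a\circ(b\circ c)<\max\{(a\circ b)\circ c,\ (a\circ c)\circ b\}.
\]
\end{lemma}

\begin{proof}
\textbf{Case 1:} $a=0$. Use the notation of Section~\ref{sec:kernel} at $(x,y)=(b,c)$, so that $t\ge1/2$ and $v^2\le0.064$. Put $g(y)=(0\circ y)-y$. By \eqref{eq:d3}, $\circ$ is convex in each variable, so $(0\circ b)\circ c\ge z+z_xg(b)$. It suffices to show that $(1-z_x)g(b)<g(b)-g(z)$. By \eqref{eq:d1}, \eqref{eq:v}, and $t^{2/3}\le2^{1/3}t$,
\[
 (1-z_x)g(b)\le\frac{1.018\,v^2}{6(1-v^2)}\le\frac{1.018\cdot2^{1/3}\gamma}{0.936\,b^{1/3}}\cdot\frac t{6b}\le0.85\,\frac t{6b}.
\]
On the other hand, \eqref{eq:unary} and $b/z\le1-t$ give
\[
 g(b)-g(z)\ge\frac1{6b+3}-\frac1{6z}\ge\frac{t-0.05}{6b}\ge0.9\,\frac t{6b}.
\]

\textbf{Case 2:} $4.6\le a<b$. For $s\in[a,b]$, set
\[
 z=s\circ c,\qquad z_1=s\circ(a\circ c),\qquad z_2=z\circ a,\qquad J(s)=z_1-z_2.
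\]
Then $J(a)=0$. We show that $J'(s)>0$ whenever $J(s)\le0$, which implies $J(b)>0$. Write $\rho(x,y)=-\log\partial_x(x\circ y)$. The inequality $J'(s)>0$ is equivalent to
\begin{equation}\label{eq:rho}
 \rho(s,a\circ c)-\rho(s,c)<\rho(z,a).
\end{equation}

Put $\sigma_1=1/s+1/c$ and $\sigma_2=1/a+1/z$. We have $\partial_y\rho(s,y)=K(s,y)\,\partial_y(s\circ y)$. For $s\ge4.6$ and $y\ge9.7$, \eqref{eq:v} gives $v^2\le0.172$ and $w^2\le0.064$, so $\Lambda\le1.14$. Also $z\ge14.3$, so \eqref{eq:toll} gives $a\le z_2-z\le1.1a$. By \eqref{eq:d2} and $z_1\le z_2$, the left side of \eqref{eq:rho} is at most
\[
 \frac{1.14\gamma}9\sigma_1^{1/3}\int_z^{z_2}\frac{d\zeta}{\zeta^2}\le\frac{1.14\gamma}9\sigma_1^{1/3}\frac{1.1}{z^2\sigma_2}.
\]
At the pair $(z,a)$ we have $v^2\le0.04$. By \eqref{eq:d1} and \eqref{eq:p}, the right side of \eqref{eq:rho} is at least
\[
 \frac{v^2}6=\frac{(1-v^2)p^2}{6z^2}\ge\frac{0.96\gamma}{6z^2}\sigma_2^{-2/3}.
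\]
The ratio of these two bounds is at most $0.88(\sigma_1/\sigma_2)^{1/3}$. Since $a\le s\le c$ and $z\le2.04c$,
\[
 \frac{\sigma_1}{\sigma_2}\le\frac{1+s/c}{1+s/(2.04c)}\le1.35.
\]
As $0.88\cdot1.35^{1/3}<1$, this proves \eqref{eq:rho}.

\textbf{Case 3:} $b\le a<c$. By the definition of $\ell$,
\[
 U((a\circ b)\circ c)-U(a\circ(b\circ c))=\big[\ell(b,c)-\ell(b,a)\big]+\big[\ell(a,b\circ c)-\ell(c,a\circ b)\big].
\]
The first bracket is positive by \eqref{eq:nested}. Both $c$ and $a\circ b$ lie in $[a,b\circ c]$, and $b\circ c\le3.08a$ by \eqref{eq:204}. So the second bracket is non-negative.
\end{proof}

\begin{proposition}[Local structure]\label{prop:local}
A non-empty maximizer is either a path of weight at most $19$, or the join of two trees of weight at least $10$. In the second case, let $a\le y$ be the values of these two trees. Then
\[
 9.7\le a\le y\le a\circ a\le2.04a,
\]
and if either tree is not a path, both of its root subtrees have value at most $a$.
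\end{proposition}

\begin{proof}
We use induction on the weight. By \eqref{eq:20}, no maximizer has $P_{20}$ as a subtree. Let $T$ be a maximizer that is not a path, with root subtrees $S,S'$ of values $a\le y$.

Suppose that $S'$ is a path. Then $S$ is non-empty and has weight at most $19$, so by induction it is a path too. By Lemma~\ref{lem:paths}, its weight is at least $10$. Also $y\le r_{19}<a\circ a$ by \eqref{eq:20}.

Otherwise, by induction, $y=b\circ c$ with $r_{10}\le b\le c\le2.04b$, and $y>19.8$. A maximizer of weight at most $4$ is empty or a path, so $a\in\{0,r_2,r_3,r_4\}$ or $a\ge r_5>4.6$. Lemma~\ref{lem:short} excludes $r_2,r_3,r_4$. The three expressions in Lemma~\ref{lem:rotate} are values of trees of the same weight, so that lemma forces $a\ge c$. Hence $S$ has weight at least $10$ and $y\le a\circ a$. The bound $a\circ a\le2.04a$ is \eqref{eq:204}, and proper subtrees of $S$ have value less than $a$.
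\end{proof}

Thus every maximizer of weight at least $10$ is built by successive joins from paths of weights in $[10,19]$. We call these paths its \emph{legs}. The remaining vertices have two children, and we call them \emph{branch vertices}.

\subsection{The sibling property}

\begin{proposition}\label{prop:huffman}
A maximizer of weight at least $10$ equals $H(\mm)$, where $\mm$ is the multiset of weights of its legs.
\end{proposition}

\begin{proof}
Take two distinct branch vertices, whose root subtrees have values $a\le b$ and $c\le d$, respectively. We claim that
\begin{equation}\label{eq:sibling}
 b\le c\qquad\text{or}\qquad d\le a.
\end{equation}
If one vertex is an ancestor of the other, this follows from the last assertion of Proposition~\ref{prop:local}. Otherwise, suppose that $c<b$ and $a<d$, and set
\[
 X=a\circ b,\qquad Y=c\circ d,\qquad X'=a\circ c,\qquad Y'=b\circ d.
\]
Then $X$ and $Y$ lie strictly between $X'$ and $Y'$, and $X'>19.8$. On the rectangle $[a,d]\times[c,b]$, the ratio of the two coordinates is at most $\max(b/a,d/c)\le2.04$. Lemma~\ref{lem:convex}(i) gives
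\begin{equation}\label{eq:gain}
 \psi(X')+\psi(Y')>\psi(X)+\psi(Y).
\end{equation}

Let $\Theta(s,s')$ be the value at the lowest common ancestor of the two vertices when their subtrees are replaced by trees of values $s,s'\ge19.8$. Then $\Theta(s,s')=f(s)\circ g(s')$, where $f$ and $g$ are (possibly empty) compositions of maps $x\mapsto x\circ y$ with $y\ge9.7$. By Lemma~\ref{lem:convex}(ii) and (iii), and the monotonicity of $\circ$, the function $\Theta$ is quasiconvex in $(\psi(s),\psi(s'))$.

Define $Y^*$ by $\psi(X)+\psi(Y^*)=\psi(X')+\psi(Y')$. In the coordinates $\psi$, the point $(X,Y^*)$ lies on the segment from $(X',Y')$ to $(Y',X')$. By \eqref{eq:gain}, $Y^*>Y$. Therefore
\[
 \Theta(X,Y)<\Theta(X,Y^*)\le\max\{\Theta(X',Y'),\,\Theta(Y',X')\}.
\]
Both values on the right are attained by permuting the four subtrees, which preserves the weight at the common ancestor. This contradicts maximality and proves \eqref{eq:sibling}.

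List the pairs $a_i\le b_i$ of all branch vertices in lexicographic order. By \eqref{eq:sibling},
\[
 a_1\le b_1\le a_2\le b_2\le\cdots.
\]
Every branch vertex appears after its descendants, so we may build the tree from its legs by performing the joins in this order. At each step, every other available tree belongs to a later pair. Hence each step joins two lightest trees.
\end{proof}

\section{Scaling limits}\label{sec:scaling}

\subsection{The deficit}
The \emph{deficit} of a non-empty tree $T$ of weight $n$ is $\lambda n-U(r(T))$. Maximizers have the least deficit at their weight, namely $d_n:=\lambda n-U(R_n)$. The deficit of a join is the sum of the two deficits and the loss. By Proposition~\ref{prop:local} and \eqref{eq:nested}, the loss at each branch vertex of a maximizer is non-negative. So if $H(\mm)$ is a maximizer of weight $n$, then
\begin{equation}\label{eq:deficit}
 d_n\ge\sum_{m\in\mm}e_m\ge0.
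\end{equation}

Let $M_j=14\cdot2^j$ and $B_j=\tree_{\pi_j}$. The tree $B_j$ has weight $M_j$, value $\Delta^j(r_{14})$, and deficit zero. By \eqref{eq:deficit}, it is a maximizer.

\begin{lemma}\label{lem:deficit}
For all $n\ge14$, we have $d_n\le0.032$. If $M_i$ divides $n$, then $d_n\le0.0282\cdot2^{-i/3}$.
\end{lemma}

\begin{proof}
For $14\le n\le19$, the table gives $d_n\le e_n\le0.0034$. For $20\le n\le28$, joining $P_{\lfloor n/2\rfloor}$ and $P_{\lceil n/2\rceil}$ and using \eqref{eq:consec} also gives $d_n\le0.0034$.

Any $n\in[M_{j+1},M_{j+2}]$ can be written as $n_1+n_2$ with $n_1\in\{M_j,M_{j+1}\}$ and $n_2\in[M_j,M_{j+1}]$. Joining maximizers of these weights and using \eqref{eq:nested}, we get
\[
 d_n\le d_{n_2}+\ell(R_{M_j},R_{M_{j+1}})\le d_{n_2}+0.0176\,(27.9\cdot2^j)^{-1/3}.
\]
The second inequality is \eqref{eq:loss}, with $\chi(2.04)<0.02452$ and $\Delta(R_{M_j})\ge27.9\cdot2^j$. The last term, summed over $j\ge i$, is at most $0.0282\cdot2^{-i/3}$. Iterating down to $[14,28]$ proves the first claim. If $M_i$ divides $n$, the iteration preserves this divisibility and reaches $M_i$ or $M_{i+1}$, where the deficit is zero.
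\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Propositions~\ref{prop:local} and~\ref{prop:huffman} give the form of $\tree_\pi$. Assertion (1) follows from \eqref{eq:e}, \eqref{eq:deficit}, and $d_{k+1}\le0.032$. In both cases of assertion (2) we have $d_{k+1}\le0.0282\cdot2^{-14}<2.2\cdot10^{-6}$, so no entry can differ from $14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We have seen that $B_j$ is a maximizer. The recursion for $b_j=\Delta^j(r_{14})^2/2$ is \eqref{eq:double} with $\theta_j=2\alpha$. By \eqref{eq:UV} and Lemma~\ref{lem:deficit}, $R_n=\lambda n-d_n+O(n^{-1/3})$, so
\begin{equation}\label{eq:expand}
 \beta_{n-1}^+=\tfrac12\lambda^2n^2-\lambda d_nn+O(n^{2/3}).
\end{equation}
Hence $c_+=\lambda^2/2$, which gives the numerical value. Taking the limit along $n=M_j$ gives the product.
\end{proof}

\subsection{The linear term}
Put $N=15000$.

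\begin{lemma}\label{lem:periodic}
If $n\ge M_j$, $n'\ge3NM_j$, and $n\equiv n'\pmod{M_j}$, then $d_{n'}\le d_n+O(2^{-j/3})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Build a maximizer of weight $n$ by Huffman's algorithm. For $i\le j$, let $\mathcal F_i$ be the forest at the first moment when all its trees have weight at least $M_i$. Call a tree of $\mathcal F_i$ \emph{irregular} if its weight is not $M_i$.

Every join before that moment, except possibly the last, combines two trees lighter than $M_i$. So at most one tree of $\mathcal F_i$ has weight $2M_i$ or more. The inequality $y\le a\circ a$ of Proposition~\ref{prop:local} shows that sibling weights differ by a factor of at most two. Hence all weights in $\mathcal F_i$ are less than $3M_i$.

We claim that $\mathcal F_i$ has at most $N$ irregular trees. Each irregular tree of $\mathcal F_0$ contains a leg of weight other than $14$, so Theorem~\ref{thm:structure} gives the case $i=0$. After $\mathcal F_i$ is reached, the trees of weight $M_i$ are joined in pairs, with at most one left over. Every irregular tree of $\mathcal F_{i+1}$ contains this leftover or an irregular tree of $\mathcal F_i$. If $\mathcal F_i$ has at least two irregular trees, one of them is lighter than $2M_i$, so the leftover is joined to an irregular tree and the count does not increase. Otherwise the new count is at most two. This proves the claim.

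Take the irregular trees of $\mathcal F_j$, or any one tree of $\mathcal F_j$ if there are none. Their total weight $n_0$ satisfies $n_0\le3NM_j$ and $n_0\equiv n\pmod{M_j}$. Their deficits sum to at most $d_n$. Join them in any order. Then write $n'-n_0$ as a sum of distinct numbers $M_i$ with $i\ge j$, and join the corresponding trees $B_i$ to the result in increasing order of $i$. This produces a tree of weight $n'$.

By \eqref{eq:toll} and \eqref{eq:UV}, we always have $\ell(x,y)\le A(x^{-1/3}+y^{-1/3})$. Since $R_{M_i}\ge2^ir_{14}$, the total loss of these joins is
\[
 O\Big(N2^{-j/3}+\sum_{i\ge j}2^{-i/3}\Big)=O(2^{-j/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:periodic}, $|d_n-d_{n'}|=O(2^{-j/3})$ whenever $n,n'\ge3NM_j$ are congruent modulo $M_j$. Therefore
\[
 \omega(n):=\lambda\lim_{i\to\infty}d_{n+M_i}
\]
exists and has the stated continuity. It is bounded by Lemma~\ref{lem:deficit}. Choosing the largest $j$ with $3NM_j\le n$ gives $\lambda d_n=\omega(n)+O(n^{-1/3})$, and \eqref{eq:expand} yields the expansion. Finally, $\omega(0)=0$ because $d_{M_i}=0$. If $14\nmid n$, then some leg of a maximizer of weight $n+M_i$ has weight other than $14$, so $\omega(n)\ge2.2\cdot10^{-6}$ by \eqref{eq:e} and \eqref{eq:deficit}.
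\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

We need two elementary inequalities, valid for $0<t<1$:
\begin{align}
 t^{2/3}(3-t)+t^{-1/3}(1-t)^2=t^{-1/3}(1+t)&\ge1.88,\label{eq:A1}\\
 t^{2/3}(3-t)&\ge1.88\big(1-(1-t)^{7/3}\big).\label{eq:A2}
\end{align}
The minimum in \eqref{eq:A1} is $3\cdot2^{-2/3}=1.889\ldots$, attained at $t=1/2$. For $0.2\le t\le0.8$, \eqref{eq:A2} follows from \eqref{eq:A1} and $(t(1-t))^{-1/3}\le1.88$. For $t\ge0.8$, its left side is increasing and exceeds $1.89$. For $t\le0.2$, its left side is at least $4.7t$ and its right side is at most $4.4t$.

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
(i) The mixed partial derivative of $\psi_C(z)$ is $\psi_C'(z)z_xz_y(\mu_C(z)-K)$. We have
\[
 z(1/E+1/F)=2+E/F+F/E\le2+x/y+y/x.
\]
By \eqref{eq:d2}, it is enough that $\Lambda(2+x/y+y/x)^{1/3}<C$. By \eqref{eq:v}, $v^2+w^2\le2^{1/3}\gamma\min(x,y)^{-4/3}$. This is at most $0.08$ in the first region and $0.134$ in the second, so $\Lambda\le1.043$ and $\Lambda\le1.075$, respectively. The required inequalities are $1.043\cdot1.655<1.75$ and $1.075\cdot1.757<1.9$.

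(ii) A smooth map $f$ with $f'>0$ is $\psi_C$-convex if and only if
\begin{equation}\label{eq:criterion}
 f''/f'+\mu_C(f)f'\ge\mu_C.
\end{equation}
For $x\ge19.8$ and $y\ge9.7$, \eqref{eq:v} gives $v^2\le0.025t^{2/3}$, $w^2\le0.064$, and $\vartheta\ge0.96$. Multiply \eqref{eq:criterion} by $9x^{7/3}/\gamma$, and use \eqref{eq:d1}, \eqref{eq:d3}, and $x/z=(1-t)\sqrt{1-v^2}$. It then suffices to prove
\[
 0.96\,t^{2/3}(3-t)+1.75(1-t)^{7/3}(1-v^2)^{5/3}\ge1.75.
\]
Replacing $(1-v^2)^{5/3}$ by $1$ raises the left side by at most $\frac53\cdot1.75\,v^2(1-t)\le0.025\,t^{2/3}(3-t)$. The claim now follows from \eqref{eq:A2}, since $0.935\cdot1.88>1.75$.

(iii) The bounds on $v$ and $\vartheta$ from (ii) still hold. Using Lemma~\ref{lem:der}, $w=v(1-t)/t$, and \eqref{eq:A1}, we get
\begin{align*}
 x\,\partial_x\log\frac{z_x}{z_y}=\frac{xz_{xx}}{z_x}+xz_xK
 &\ge(1-v^2)\frac{v^2}9\Big(3-t+\frac{(1-t)^2}t\Big)\\
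 &\ge0.975\cdot0.96\cdot1.88\cdot\frac\gamma9x^{-4/3}>x\,\mu_{1.75}(x).
\end{align*}
So the ratio of $z_x/\psi'(x)$ to $z_y/\psi'(y)$ increases with $x$, and by symmetry it decreases with $y$. Consider a segment in the coordinates $(\psi(x),\psi(y))$. If $x$ increases and $y$ decreases along it, the derivative of $z$ can change sign only from negative to positive. If the coordinates do not move in opposite directions, $z$ is monotone. In either case $z$ is largest at an endpoint.

(iv) For $x=y\ge13.2$, \eqref{eq:v} gives $v^2\le0.027$ and $\vartheta\ge0.973$. Since $\Delta'=2z_x$, the computation in (ii) reduces \eqref{eq:criterion} to
\[
 2^{1/3}\vartheta+1.9\cdot2^{-4/3}(1-v^2)^{5/3}\ge1.9.
\]
The left side exceeds $1.94$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ADT} D.~J. Altschuler, Q.~Dubroff, and K.~Tikhomirov, \emph{Online permutation embedding: optimal stopping and scaling laws}, arXiv:2608.19050, 2026.

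\bibitem{AMS} A.~Arlotto, E.~Mossel, and J.~M. Steele, \emph{Quickest online selection of an increasing subsequence of specified size}, Random Structures Algorithms \textbf{49} (2016), 235--252.

\bibitem{CFS} S.~Cleary, M.~Fischer, and K.~St.~John, \emph{The GFB tree and tree imbalance indices}, arXiv:2502.12854, 2025.

\bibitem{Gallager} R.~G. Gallager, \emph{Variations on a theme by Huffman}, IEEE Trans. Inform. Theory \textbf{24} (1978), 668--674.

\bibitem{GK} C.~R. Glassey and R.~M. Karp, \emph{On the optimality of Huffman trees}, SIAM J. Appl. Math. \textbf{31} (1976), 368--378.

\bibitem{GMLD} B.~Guo, A.~Mo, R.~Li, and X.~Deng, \emph{EPOCH: reliable discovery through evidence-governed search}, arXiv:2610.06986, 2026.

\bibitem{Huffman} D.~A. Huffman, \emph{A method for the construction of minimum-redundancy codes}, Proc. IRE \textbf{40} (1952), 1098--1101.

\bibitem{Knuth} D.~E. Knuth, \emph{Huffman's algorithm via algebra}, J. Combin. Theory Ser. A \textbf{32} (1982), 216--224.

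\bibitem{Parker} D.~S. Parker, Jr., \emph{Conditions for optimality of the Huffman algorithm}, SIAM J. Comput. \textbf{9} (1980), 470--489.

\bibitem{SS} S.~M. Samuels and J.~M. Steele, \emph{Optimal sequential selection of a monotone sequence from a random sample}, Ann. Probab. \textbf{9} (1981), 937--947.

\end{thebibliography}

\end{document}
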